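\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,text={6.5in,9in}]{geometry}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{algorithm}{Algorithm}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Pp}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\K}{\mathbf K}
\newcommand{\bP}{\mathbf P}
\newcommand{\bB}{\mathbf B}
\newcommand{\bM}{\mathbf M}
\newcommand{\bN}{\mathbf N}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cR}{\mathcal R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\md}{\mathrm d}
\newcommand{\one}{\mathbf 1}
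\newcommand{\law}{\overset{\mathrm{law}}{=}}

\title{Exact refinement of sticky Brownian bridges by time reversal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that the samplers of Mount and Fatkullin for sticky reflected Brownian
motion and its local time are exact. The proof covers every admissible endpoint of a bridge,
and queries made in any order at times computed from earlier answers. We regard bridges as
finite measures that multiply by concatenation. The speed measure has an atom at zero, so time
reversal turns a description of the paths that end at zero into one of the paths that start
there. This gives an identity that cuts a bridge at a prescribed time. A query applies the
identity to one factor of a product. Drawing the path after the last query then couples the
sampler with the process. The joint density of a skeleton is never needed.
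\end{abstract}

\section{Introduction}

A particle that adheres weakly to a wall leaves it and returns to it infinitely often, and the
instants of contact add up to a positive duration. Sticky reflected Brownian motion is the
simplest diffusion that behaves in this way. Its boundary condition is one of those found by
\citet{Feller}, and \citet{IM63} obtained its paths by slowing down reflected Brownian motion at
the origin. We denote the position by $Y$, the local time at $0$ by $L$ and the stickiness by
$\rho>0$, so that the contact time up to time $s$ is $\rho L_s$.

The contact time drives models of absorption at a surface \citep{Bressloff}, which makes it
natural to simulate $Y$ and $L$ together. Random walks on a grid do this approximately
\citep{BH}. Exact methods for diffusions keep a finite skeleton of the path and enlarge it on
demand \citep{BR,BPR}. \citet{MF} recently found such a method for $(Y,L)$. They give a forward
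step, a sampler for the bridge with prescribed position and local time at both ends, and a rule
for refining a skeleton in any order. Their refinement theorem, which contains the exactness of
the other two samplers, has two delicate features. The skeleton includes zeros that are not
stopping times. In addition, a query time may depend on the skeleton, so a conditional law that
is correct only almost everywhere does not suffice. Their proof, the only one we know, computes
the joint density of an arbitrary refined skeleton, matches the reference measures of one-stage
and two-stage refinements, and compares skeletons by means of regularity properties of the zero
set \citep[Appendices~D and~E]{MF}.

We prove the same three results, Theorems~\ref{thm:forward}, \ref{thm:bridge}
and~\ref{thm:refine} below, without any of these steps. The argument has three parts. First,
a path that ends at zero is the image of a single Bessel(3) bridge. Reversing time gives its
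counterpart that starts at zero, together with the decomposition at the last zero
(Proposition~\ref{prop:path}). Second, substituting this decomposition into the Markov property
of the Bessel(3) bridge cuts a sticky bridge at a fixed time, for every value of the parameters
(Proposition~\ref{prop:cut}). Third, this identity makes the path laws attached to successive
skeletons a martingale. A path drawn from the last of these laws therefore has the correct
distribution and passes through all the earlier skeletons. The query times may depend on the
whole history, at no extra cost.

The algorithms, the skeletons and the statements of the theorems are due to Mount and
Fatkullin. We assume none of their results, but we follow their derivation of the transition
density, their use of optional stopping for Bessel(3) bridges and, with some shortcuts, their
checks of the one-dimensional draws. The transition density was found by \citet{CM}. Symmetry
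with respect to the speed measure is a general property of one-dimensional diffusions
\citep{IM65}. Before the time change, the decomposition at the last zero is the decomposition
of Brownian motion at an extremum \citep{Williams,PY}, which we do not use. General theories of
bridges and of splitting at backward times are developed by \citet{FPY} and \citet{CU}.
Products of measures on paths are standard in excursion theory \citep[Ch.~XII, \S4]{RY}.
Sampling the observations first and the path afterwards is also how \citet{SS} characterize
local sets of the Gaussian free field. Our contribution is to combine these tools into a
shorter proof. Its external inputs are the strong Markov property and the reflection principle
for Brownian motion, and the standard descriptions of the Bessel(3) bridge recalled below.

Section~\ref{sec:process} sets up the process and the measures on paths.
Section~\ref{sec:forward} treats the forward step, Section~\ref{sec:bridge} the bridge and
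Section~\ref{sec:refine} refinement. The appendix checks two classical draws.

\section{The sticky process and measures on paths}\label{sec:process}

\subsection{Time change and concatenation}

A path is a continuous function on $[0,\infty)$ or on a compact interval $[0,\zeta]$, and $w^t$
is the restriction of $w$ to $[0,t]$. For a real path $W$ with $W_0\ge0$, put
\[
 \ell_t=\max\Big(0,\,-\min_{v\le t}W_v\Big),\qquad R_t=W_t+\ell_t,\qquad A_t=t+\rho\ell_t,
 \qquad \Phi(W)=(R_{\sigma},\ell_{\sigma}),
\]
where $\sigma$ is the inverse of $A$. Under $\Pp_x$ let $W$ be a Brownian motion from $x\ge0$.
Then $X=(Y,L)=\Phi(W)$ is sticky reflected Brownian motion with its local time. (The Brownian
motion of \citet{MF} is $-W$.) We write $\bP^x$ for the law of $X$ and $\bP^x_s$ for that of
$X^s$. The measure $\md\ell$ is carried by the zeros of $R$, which almost surely form a Lebesgue
null set. Hence
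\begin{equation}\label{eq:occupation}
 \rho L_s=\int_0^s\one_{\{Y_u=0\}}\dd u .
\end{equation}
Let $\tau_a$ be the first time at which $W=-a$. The first zero of $Y$ is $\tau_0$, and $L$
reaches a level $a>0$ at the time $\tau_a+\rho a$.

If $w'$ starts at the position where $w$ ends, then $ww'$ denotes their concatenation. For paths
of the pair, the final local time of $w$ is added to the local time of $w'$. We identify a
nonnegative real path $W$ with $\Phi(W)=(W,0)$. The reversal of a path $w=(Y,L)$ of duration $s$
is $w^*_u=(Y_{s-u},L_s-L_{s-u})$, so that $(ww')^*=w'^*w^*$.

For measures $\mu$ and $\nu$ on paths with matching ends, $\mu\nu$ is the image of
$\mu\otimes\nu$ under concatenation, and $\mu^*$ is the image of $\mu$ under reversal. The
product is associative, commutes with integration in each factor and multiplies total masses.
We write $\mu[F]$ for the integral of $F$ and $\bar\mu$ for $\mu$ divided by its mass. A path is
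identified with its point mass, so $\E_x[X^s;C]$ is the law of $X^s$ restricted to the event
$C$. Every family of measures below is built by measurable operations from explicit
finite-dimensional densities, and is therefore measurable in its parameters.

The definition of $\ell$ gives, for every $t$,
\begin{equation}\label{eq:cocycle}
 \Phi(W)=\Phi(W^t)\,\Phi(W_{t+\cdot}+\ell_t).
\end{equation}
The time $\sigma_s$ is a stopping time of $W$, because $\{\sigma_s\le t\}=\{A_t\ge s\}$. The
strong Markov property of $W$ at $\sigma_s$ and at $\tau_0$ thus reads
\begin{equation}\label{eq:markov}
 \bP^x=\E_x\big[X^s\,\bP^{Y_s}\big]=\E_x\big[X^{\tau_0}\,\bP^0\big].
\end{equation}

\subsection{Transition density and reversibility}

For $t>0$ let
\[
 \varphi(a,t)=\frac{e^{-a^2/2t}}{\sqrt{2\pi t}},\qquad
 h(a,t)=\frac at\,\varphi(a,t)=-\partial_a\varphi(a,t),
\]
and let $h(a,t)=0$ for $t\le0$. For $a>0$, the function $h(a,\cdot)$ is the density of the
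Brownian passage time over the distance $a$, and $h(a,\cdot)*h(c,\cdot)=h(a+c,\cdot)$. For
$x,y>0$ put
\[
 k_t(x,y)=\tfrac12\big(\varphi(x-y,t)-\varphi(x+y,t)\big),\qquad k_t(x,0)=k_t(0,x)=h(x,t).
\]
The speed measure on $[0,\infty)$ is $m(\md y)=\rho\,\delta_0(\md y)+2\dd y$. For $x,y\ge0$ we
define
\[
 q_s(x,y,r)=
 \begin{cases}
  h(x+y+r,\ s-\rho r),& r>0,\\
  k_s(x,y),& r=0,\ xy>0,\\
  0,& r=0,\ xy=0 .
 \end{cases}
\]

\begin{lemma}\label{lem:density}
For all $x\ge0$ and $s>0$,
\[
 \Pp_x\{Y_s\in\md y,\ L_s\in\md r\}=q_s(x,y,r)\,m(\md y)\,\big(\delta_0(\md r)+\md r\big).
\]
The measure $\bN_s=\int m(\md x)\,\bP^x_s$ satisfies $\bN_s^*=\bN_s$.
\end{lemma}

\begin{proof}
Up to a null set $\{L_s=0\}=\{\tau_0>s\}$, and on this event $Y_s=W_s$. The reflection principle
gives the part with $r=0$. It also gives the density $2h(x+y+r,t)$ of $(R_t,\ell_t)$ on
$\{\ell_t>0\}$. Let $G$ and $\psi$ be continuous, with compact supports in
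$[0,\infty)\times(0,\infty)$ and $(0,\infty)$. Substitute $s=A_t$, so that
$\md s=\md t+\rho\dd\ell_t$, and put $t=\tau_r$ in the second term. Then
\begin{align*}
 \int\psi(s)\,\E_x[G(X_s)]\dd s
 &=\E_x\int\psi(A_t)\,G(R_t,\ell_t)\dd t+\rho\,\E_x\int\psi(\tau_r+\rho r)\,G(0,r)\dd r\\
 &=\iiint\psi(t+\rho r)\,G(y,r)\,h(x+y+r,t)\,m(\md y)\dd r\dd t .
\end{align*}
So the formula, tested against $G$, holds for almost every $s$. Both sides are continuous in
$s$, since $X$ is continuous and $h$ is bounded and continuous on
$[\varepsilon,\infty)\times\mathbb R$. It therefore holds for every $s$.

Since $q$ is symmetric in $x$ and $y$, the Markov process $Y$ has a symmetric transition density
with respect to $m$. Its finite-dimensional distributions under $\bN_s$ are thus invariant under
reversal, and \eqref{eq:occupation} extends the invariance to the pair.
\end{proof}

\subsection{Bessel(3) bridges and passage times}

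Let $x,y\ge0$ with $x+y>0$. The Bessel(3) bridge from $x$ to $y$ of duration $t$ is a continuous
path that is positive on $(0,t)$. For $0=t_0<\dots<t_{n+1}=t$, its values at $t_1,\dots,t_n$
have the law
\[
 \frac1{k_t(x,y)}\prod_{i=0}^nk_{t_{i+1}-t_i}(z_i,z_{i+1})\prod_{i=1}^n2\dd z_i,
 \qquad z_0=x,\quad z_{n+1}=y;
\]
see \citet[Ch.~XI, \S3]{RY}. Let $\bB^{x,y}_t$ be $k_t(x,y)$ times the law of this path.
Comparing finite-dimensional distributions gives, for $0<u<t$,
\begin{equation}\label{eq:bessel}
 (\bB^{x,y}_t)^*=\bB^{y,x}_t,\qquad
 \bB^{x,y}_t=\int_0^\infty\bB^{x,z}_u\,\bB^{z,y}_{t-u}\,2\dd z .
\end{equation}
For $x>0$ we also have
\begin{equation}\label{eq:killed}
 \E_x[W^u;\,u<\tau_0]=\int_0^\infty\bB^{x,z}_u\,2\dd z,\qquad
 \E_x[W^{\tau_0}]=\int_0^\infty\bB^{x,0}_t\dd t .
\end{equation}
The first identity is again a comparison of finite-dimensional distributions. Combined with
\eqref{eq:bessel}, it shows that every function $G\ge0$ of the path on $[0,u]$ satisfies
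\begin{equation}\label{eq:htransform}
 \bB^{x,0}_t[G]=\E_x\big[G\,h(W_u,t-u);\,u<\tau_0\big],\qquad t>u .
\end{equation}
The right side is the density of $\E_x[G;\,\tau_0\in\md t]$, which proves the second identity.

\begin{lemma}\label{lem:stop}
Let $c,t>0$, and let $S$ be a stopping time of the natural filtration with $S<t$ almost
everywhere under $\bB^{c,0}_t$. Then
\[
 \bB^{c,0}_t=\E_c\big[W^S\,\bB^{W_S,0}_{t-S};\ S<\tau_0\wedge t\big].
\]
\end{lemma}

\begin{proof}
Let $G\ge0$ depend on the path on $[0,u_0]$, and let $u_0\le u<t$. Apply \eqref{eq:htransform}
to $G\one_{\{S<u\}}$, then the strong Markov property of $W$ at $S$, and then
\eqref{eq:htransform} to the path after $S$. This gives
\[
 \bB^{c,0}_t[G;\,S<u]=\E_c\big[(W^S\,\bB^{W_S,0}_{t-S})[G];\ S<\tau_0\wedge u\big].
\]
Let $u\uparrow t$. The functions $G$, with $u_0<t$, determine a finite measure on continuous
paths of duration $t$.
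\end{proof}

For $a,c,t>0$ we write $\Pi_{a,c,t}$ for the law on $(0,t)$ with density
$h(a,u)\,h(c,t-u)/h(a+c,t)$. It is the law of a passage time over the distance $a$, given that
the passage over $a+c$ takes the time $t$. Appendix~\ref{app:draws} gives its distribution
function, and samplers for it and for one value of a Bessel(3) bridge. In all algorithms, $N$,
$U$ and $\xi$ denote fresh independent standard normal, uniform and exponential variables. As
in \citet{MF}, inverting an explicit continuous distribution function counts as an exact step.

\section{The forward step}\label{sec:forward}

The forward step uses one normal variable to decide how much local time is gained, and then
draws the position.

\begin{algorithm}[forward step from $x\ge0$ over the time $s>0$]\label{alg:forward}
Put $H=|N|$.
\begin{enumerate}
\item If $H\le x/\sqrt s$, put $c=H\sqrt s$ and return $\big(x-2c+\sqrt{c^2+2s\xi},\ 0\big)$.
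\item Otherwise let $r$ be the root in $(0,s/\rho)$ of $(x+r)^2=H^2(s-\rho r)$, and put $c=x+r$
and $t=s-\rho r$. Return $(0,r)$ with probability $\rho c/(\rho c+2t)$, and otherwise return
$\big(\sqrt{c^2+2t\xi}-c,\ r\big)$.
\end{enumerate}
\end{algorithm}

\begin{theorem}\label{thm:forward}
The output of Algorithm~\ref{alg:forward} has the law of $(Y_s,L_s)$ under $\Pp_x$.
\end{theorem}

\begin{proof}
The variable $\sqrt{c^2+2t\xi}$ has the density $h(\cdot,t)/\varphi(c,t)$ on $(c,\infty)$. In
step~1 the variable $c$ has the density $2\varphi(c,s)$ on $(0,x)$, so the position has the
density
\[
 \int_{\max(0,x-y)}^x2h(y-x+2c,\,s)\dd c=2k_s(x,y).
\]
In step~2, $H=(x+r)/\sqrt{s-\rho r}$ increases with $r$ from $x/\sqrt s$ to $\infty$. Hence $r$
has the density $2\varphi(H,1)\,\md H/\md r=\rho h(c,t)+2\varphi(c,t)$. The step assigns the
first term to $y=0$ and spreads the second with the density $2h(c+y,t)$. This is the law in
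Lemma~\ref{lem:density}.
\end{proof}

Repeated steps at adaptively chosen times are covered by Corollary~\ref{cor:forward}.

\section{Bridges with prescribed position and local time}\label{sec:bridge}

We first write down a candidate for the bridge and then identify it. For $r>0$ and $s>\rho r$,
let $\bM_{r,s}$ be the image of $\bB^{r,0}_{s-\rho r}$ under $w\mapsto\Phi(w-r)$. Its paths run
from $(0,0)$ to $(0,r)$ in the time $s$, and $\bar\bM_{r,s}$ is the \emph{middle bridge} of
\citet{MF}. Put $\bM_{r,s}=0$ for $s\le\rho r$. For $x,y\ge0$ and $r>0$ define
\begin{equation}\label{eq:Q}
 \bQ^{x,y}_{r,s}=\iint_{0<f<g<s}\bB^{x,0}_f\;\bM_{r,g-f}\;\bB^{0,y}_{s-g}\dd f\dd g .
\end{equation}
When $x=0$ we set $f=0$ and omit the first factor and the integral in $f$. When $y=0$ we set
$g=s$ and omit the last factor and the integral in $g$. In particular
$\bQ^{0,0}_{r,s}=\bM_{r,s}$. Finally, let $\bQ^{x,y}_{0,s}$ be $\bB^{x,y}_s$ if $xy>0$ and $0$
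otherwise. By the convolution identity for $h$, the mass of $\bQ^{x,y}_{r,s}$ is always
$q_s(x,y,r)$.

\subsection{Paths that end at zero}

\begin{lemma}\label{lem:end}
Let $x\ge0$ and $r>0$. If $s>\rho r$, then $\bQ^{x,0}_{r,s}$ is the image of
$\bB^{x+r,0}_{s-\rho r}$ under $w\mapsto\Phi(w-r)$. For all $0<u<s$,
\begin{equation}\label{eq:end}
 \bQ^{x,0}_{r,s}=\E_x\big[X^u\,\bQ^{Y_u,0}_{r-L_u,\,s-u};\ L_u<r\big].
\end{equation}
\end{lemma}

\begin{proof}
Put $t=s-\rho r$ and $W=w-r$. For $x=0$ the first claim is a definition. For $x>0$, apply
Lemma~\ref{lem:stop} at the first time $f$ at which $w=r$. By \eqref{eq:killed} and
\eqref{eq:cocycle}, the image is $\int\bB^{x,0}_f\,\bM_{r,s-f}\dd f=\bQ^{x,0}_{r,s}$.

Next apply Lemma~\ref{lem:stop} at $\sigma_u=u-\rho L_u$, which is less than $t$ because
$A_t=s$. The path $w$ has avoided $0$ up to this time exactly when $L_u<r$. Its height and its
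remaining duration are
\[
 w_{\sigma_u}=Y_u+(r-L_u),\qquad t-\sigma_u=(s-u)-\rho(r-L_u).
\]
By \eqref{eq:cocycle} and the first claim, the remaining piece is mapped to
$\bQ^{Y_u,0}_{r-L_u,s-u}$. This proves \eqref{eq:end} for $t>0$. For $t\le0$ we have
$t-\sigma_u<0$, and both sides vanish.
\end{proof}

\subsection{The last zero by time reversal}

\begin{proposition}\label{prop:path}
For all $x\ge0$ and $s>0$,
\[
 \bP^x_s=\iint\bQ^{x,y}_{r,s}\;m(\md y)\,\big(\delta_0(\md r)+\md r\big).
\]
\end{proposition}

\begin{proof}
Let $G\ge0$ depend on the path on $[0,u]$, with $u<s$. By \eqref{eq:end},
Lemma~\ref{lem:density} and \eqref{eq:markov},
\[
 \rho\int_0^\infty\bQ^{x,0}_{r,s}[G]\dd r
 =\E_x\Big[G\,\rho\int_0^\infty q_{s-u}(Y_u,0,a)\dd a\Big]=\E_x[G;\,Y_s=0].
\]
Hence the restriction of $\bP^x_s$ to $\{Y_s=0\}$ is $\rho\int\bQ^{x,0}_{r,s}\dd r$.

We now use $\bN_s^*=\bN_s$. The restriction of $\bN_s$ to $\{Y_0=Y_s=0\}$ is
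$\rho^2\int\bM_{r,s}\dd r$, so this measure is invariant under reversal, for every $s$. With
\eqref{eq:bessel} and \eqref{eq:Q}, it follows that
$\int(\bQ^{y,0}_{r,s})^*\dd r=\int\bQ^{0,y}_{r,s}\dd r$. The restriction of $\bN_s$ to
$\{Y_0=0\}$ is $\rho\,\bP^0_s$, and it is the reversal of the restriction to $\{Y_s=0\}$.
Therefore
\[
 \bP^0_s=\iint(\bQ^{y,0}_{r,s})^*\,m(\md y)\dd r=\iint\bQ^{0,y}_{r,s}\,m(\md y)\dd r ,
\]
which is the claim for $x=0$. For $x>0$, \eqref{eq:markov} and \eqref{eq:killed} give
\[
 \bP^x_s=\int_0^\infty\bB^{x,y}_s\,2\dd y+\int_0^s\bB^{x,0}_f\,\bP^0_{s-f}\dd f ,
\]
and we substitute the case $x=0$.
\end{proof}

\subsection{Cutting at a fixed time}

For $r>0$ let $\nu_r(\md a)=\delta_0(\md a)+\md a+\delta_r(\md a)$ on $[0,r]$, and let
$\nu_0=\delta_0$.

\begin{proposition}\label{prop:cut}
For all $x,y,r\ge0$ and $0<u<s$,
\begin{equation}\label{eq:cut}
 \bQ^{x,y}_{r,s}=\iint\bQ^{x,z}_{a,u}\;\bQ^{z,y}_{r-a,\,s-u}\;m(\md z)\,\nu_r(\md a).
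\end{equation}
When $x=y=0$, the two atoms of $\nu_r$ contribute nothing.
\end{proposition}

\begin{proof}
For $r=0$ this is \eqref{eq:bessel}, or both sides vanish. Let $r>0$. For $x=y=0$, substitute
Proposition~\ref{prop:path} for the law of $X^u$ in \eqref{eq:end}. The atoms contribute nothing
because $\bQ^{0,z}_{0,u}$ and $\bQ^{z,0}_{0,s-u}$ vanish. In general, split the integral
\eqref{eq:Q} into the regions $u<f$, $f<u<g$ and $g<u$. In each region cut the factor that
contains the time $u$, by \eqref{eq:bessel} or by the case just proved. Integrating over $f$ and
$g$ gives the terms $a=0$, $0<a<r$ and $a=r$ of \eqref{eq:cut}, respectively.
\end{proof}

Whenever $q_T(x,y,r)>0$, we call $\bar\bQ^{x,y}_{r,T}$ the \emph{bridge} from $(x,0)$ to $(y,r)$
of duration $T$. Proposition~\ref{prop:path} makes it a regular conditional law of $X^T$ given
$X_T$. By iteration of \eqref{eq:cut}, its finite-dimensional distributions are the usual ratios
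of transition densities, at every such endpoint. It is therefore the bridge of \citet{MF}.

\begin{remark}
Proposition~\ref{prop:path} by itself identifies a conditional law only for almost every
endpoint. In the proof of \eqref{eq:cut} it is applied only to $X^u$, whose endpoint is
integrated out. The prescribed endpoint enters through Lemma~\ref{lem:stop}, which has no
exceptional parameters.
\end{remark}

\subsection{One value of the middle bridge}

Let $r,t>0$ and $0<u<t+\rho r$. Taking masses in \eqref{eq:cut} shows that under
$\bar\bM_{r,t+\rho r}$ the pair $(Y_u,L_u)$ has the law
\begin{equation}\label{eq:middle}
 \frac{h(z+a,\ u-\rho a)\;h(z+r-a,\ t-u+\rho a)}{h(r,t)}\;m(\md z)\dd a,\qquad 0<a<r .
\end{equation}

\begin{algorithm}[middle step]\label{alg:middle}
\leavevmode
\begin{enumerate}
\item Let $a$ be the root of $\Pi_{a,r-a,t}\big((0,u-\rho a]\big)=U$.
\item Put $t_1=u-\rho a$, $t_2=t-t_1$, $v=t_1t_2/t$ and
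$\gamma=\sqrt v\,\big(a/t_1+(r-a)/t_2\big)$. With $(c_0,c_1,c_2)=(a(r-a),\,r\sqrt v,\,v)$, put
\[
 \lambda_j=\tfrac12\Big(\gamma+\sqrt{\gamma^2+4(j+1)}\Big),\qquad
 \omega_j=\sqrt v\,c_j\,e^{(\lambda_j-\gamma)^2/2}\,j!\,\lambda_j^{-j-1},\qquad j=0,1,2 .
\]
\item Choose the atom or an index $j$ with probabilities proportional to
$\frac12\rho c_0,\omega_0,\omega_1,\omega_2$. For the atom, return $(0,a)$. For an index $j$, put
$\theta=(\xi_1+\dots+\xi_{j+1})/\lambda_j$ and return $(\sqrt v\,\theta,a)$ with probability
$e^{-(\theta-\lambda_j+\gamma)^2/2}$. If nothing is returned, repeat this step.
\end{enumerate}
\end{algorithm}

\begin{lemma}\label{lem:middle}
The output of Algorithm~\ref{alg:middle} has the law \eqref{eq:middle}. Each pass through step~3
succeeds with probability at least $\sqrt{27\pi/(8e^3)}=0.7265\ldots$
\end{lemma}

\begin{proof}
Taking masses in Lemma~\ref{lem:stop} shows that $\tau_a$ has the law $\Pi_{a,r-a,t}$ under the
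middle bridge. Since $\{L_u\ge a\}=\{\tau_a\le u-\rho a\}$, the function in step~1 is the tail of
$L_u$. By \eqref{eq:middle}, $L_u$ has a density, which is positive exactly on the interval where
$0<a<r$ and $0<u-\rho a<t$. So the root is unique and has the law of $L_u$.

Given $a$, put $z=\sqrt v\,\theta$ in \eqref{eq:middle}. The law of $\theta$ is proportional to
\[
 \tfrac12\rho c_0\,\delta_0(\md\theta)
 +\sqrt v\,(c_0+c_1\theta+c_2\theta^2)\,e^{-\gamma\theta-\theta^2/2}\dd\theta .
\]
One pass returns a value with this measure divided by the sum of the four weights, because
\[
 \omega_j\,\frac{\lambda_j^{j+1}\theta^je^{-\lambda_j\theta}}{j!}\,
 e^{-(\theta-\lambda_j+\gamma)^2/2}=\sqrt v\,c_j\,\theta^je^{-\gamma\theta-\theta^2/2}.
\]
The passes are independent given $a$, so the output has the required law. Finally,
$\lambda_j(\lambda_j-\gamma)=j+1$ gives
$\theta-\lambda_j+\gamma=(\xi_1+\dots+\xi_{j+1}-j-1)/\lambda_j$. The acceptance probability for
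the index $j$ therefore increases with $\lambda_j$, and so with $\gamma$. At $\gamma=0$ its
values for $j=0,1,2$ are $\sqrt{\pi/(2e)}$, $2/e$ and $\sqrt{27\pi/(8e^3)}$, and the last is the
smallest.
\end{proof}

\subsection{The bridge sampler}

Let $x,y\ge0$ and $0<r<T/\rho$. To \emph{complete} the endpoints $(0,x,0)$ and $(T,y,r)$ is to
draw
\begin{equation}\label{eq:complete}
 f\sim\Pi_{x,\ r+y,\ T-\rho r},\qquad\text{and then}\qquad
 g-f-\rho r\sim\Pi_{r,\ y,\ T-\rho r-f},
\end{equation}
with $f=0$ if $x=0$ and $g=T$ if $y=0$. The product of the two densities is
\[
 h(x,f)\,h(r,\ g-f-\rho r)\,h(y,\ T-g)\big/q_T(x,y,r),
\]
with the same omissions as in \eqref{eq:Q}. Dividing \eqref{eq:Q} by its mass thus gives
\begin{equation}\label{eq:average}
 \bar\bQ^{x,y}_{r,T}=\E\big[\bar\bB^{x,0}_f\;\bar\bM_{r,g-f}\;\bar\bB^{0,y}_{T-g}\big],
\end{equation}
where the expectation is over the draws \eqref{eq:complete}.

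\begin{algorithm}[bridge at a time $s\in(0,T)$]\label{alg:bridge}
Draw $(f,g)$ by \eqref{eq:complete}. If $s<f$, draw the value $z$ of $\bar\bB^{x,0}_f$ at the
time $s$ and put $a=0$. If $s>g$, draw the value $z$ of $\bar\bB^{0,y}_{T-g}$ at the time $s-g$
and put $a=r$. Otherwise draw $(z,a)$ by Algorithm~\ref{alg:middle} with $t=g-f-\rho r$ and
$u=s-f$. Return $(f,g,z,a)$.
\end{algorithm}

\begin{theorem}\label{thm:bridge}
Let $x,y\ge0$, $0<r<T/\rho$ and $0<s<T$. The output of Algorithm~\ref{alg:bridge} has the joint
law of the first zero, the last zero, $Y_s$ and $L_s$ under the bridge $\bar\bQ^{x,y}_{r,T}$. In
particular $(z,a)$ has the law
\[
 \frac{q_s(x,z,a)\,q_{T-s}(z,y,r-a)}{q_T(x,y,r)}\;m(\md z)\,\nu_r(\md a).
\]
\end{theorem}

\begin{proof}
In \eqref{eq:average} the times $f$ and $g$ are the first and last zeros of the path, since
Bessel(3) bridges are positive in their interiors. Almost surely $s\notin\{f,g\}$, and the
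algorithm samples the factor that contains $s$, by Lemma~\ref{lem:middle} and
Appendix~\ref{app:draws}. The display follows by taking masses in \eqref{eq:cut}.
\end{proof}

\section{Queries in any order}\label{sec:refine}

We treat two cases together. In the free case the target law is $\bP^x$ and queries lie in
$(0,\infty)$. In the bridge case the target law is $\bar\bQ^{x,y}_{r,T}$, for any endpoint with
$r\ge0$ and $q_T(x,y,r)>0$, and queries lie in $(0,T)$.

\subsection{Skeletons}

A \emph{skeleton} $\cS$ is a finite list of points $(s_i,z_i,a_i)$, $0\le i\le p$, which record a
time, a position and a local time. We require $0=s_0<\dots<s_p$ and $a_0=0$, and $s_p=T$ in the
bridge case. With $\Delta_i=s_{i+1}-s_i$ and $r_i=a_{i+1}-a_i$, each interval must be of one of
two kinds. It is \emph{constant} if $r_i=0$ and $z_i+z_{i+1}>0$, and it is \emph{increasing} if
$0<\rho r_i<\Delta_i$ and $z_i=z_{i+1}=0$. The path law attached to $\cS$ is the product
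\[
 \K_\cS=\mu_0\,\mu_1\cdots\mu_{p-1}\,\bP^{z_p},\qquad
 \mu_i=\begin{cases}
  \bar\bB^{z_i,z_{i+1}}_{\Delta_i}&\text{on a constant interval},\\
  \bar\bM_{r_i,\Delta_i}&\text{on an increasing interval},
 \end{cases}
\]
where the factor $\bP^{z_p}$ is absent in the bridge case. A path \emph{fits} $\cS$ if it passes
through the points of $\cS$ and $Y>0$ inside each constant interval. Almost every path under
$\K_\cS$ fits $\cS$.

Let $\cT\ni0$ be a finite set of times. The \emph{reading} $\cR(\cT)$ of a path consists of the
points $(u,Y_u,L_u)$, $u\in\cT$, and of the following zeros. For consecutive times $u<u'$ of
$\cT$ with $L_u<L_{u'}$, it contains $(d_u,0,L_u)$ if $Y_u>0$, and $(g_{u'},0,L_{u'})$ if
$Y_{u'}>0$. Here $d_u$ is the first zero after $u$ and $g_{u'}$ is the last zero before $u'$.

The sampler produces these zeros by completion. Given two consecutive points with a positive
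gain in local time, it draws $f$ and $g$ by \eqref{eq:complete}, after a shift of time and local
time. It adds a zero at $f$ with the local time of the left point and a zero at $g$ with that
of the right point, unless they are already present. A pair with no gain is left as it is.

\begin{algorithm}[query of $\cS$ at the time $u$]\label{alg:query}
If $u$ is a time of $\cS$, return $\cS$. Otherwise let $s_i$ be the last time before $u$, and
draw $(z,a)$ at the elapsed time $u-s_i$ as follows.
\begin{enumerate}
\item In a constant interval, draw $z$ from the Bessel(3) bridge $\mu_i$ and put $a=0$.
\item In an increasing interval, use Algorithm~\ref{alg:middle} for the middle bridge $\mu_i$.
\item After the last point, use Algorithm~\ref{alg:forward} from $z_p$.
\end{enumerate}
Insert $(u,z,a_i+a)$. In cases 2 and 3, complete the new pairs of consecutive points
independently.
\end{algorithm}

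The result is almost surely a skeleton, which we denote by $\mathsf q_u(\cS)$. In case~2 with
$z>0$, completion adds the ends $g<u<d$ of the excursion through $u$. By \eqref{eq:complete} the
durations $u-g$ and $d-u$ are independent given $(z,a)$, with the laws
$\Pi_{z,\,a,\,u-s_i-\rho a}$ and $\Pi_{z,\,r_i-a,\,s_{i+1}-u-\rho(r_i-a)}$. This is the form in
which \citet{MF} state the query.

\subsection{One query}

\begin{proposition}\label{prop:query}
For every skeleton $\cS$ and every query time $u$, we have
$\K_\cS=\E\big[\K_{\mathsf q_u(\cS)}\big]$.
\end{proposition}

\begin{proof}
We may assume that $u$ is not a time of $\cS$. Only the factor of $\K_\cS$ that contains $u$
changes. Put $v=u-s_i$. In the three cases of the algorithm, this factor equals
\[
 \E\big[\bar\bB^{z_i,z}_v\;\bar\bB^{z,z_{i+1}}_{\Delta_i-v}\big],\qquad
 \E\big[\bar\bQ^{0,z}_{a,v}\;\bar\bQ^{z,0}_{r_i-a,\,\Delta_i-v}\big],\qquad
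 \E\big[\bar\bQ^{z_p,z}_{a,v}\;\bP^z\big],
\]
where the expectation is over the draw of $(z,a)$. The first expression is \eqref{eq:bessel}, the
second is \eqref{eq:cut}, and the third is \eqref{eq:markov} with Proposition~\ref{prop:path}.
By \eqref{eq:average}, each factor $\bar\bQ$ is in turn the average, over its completion, of the
product of the laws on the new intervals.
\end{proof}

\subsection{Successive queries}

In the free case the input is a sample of $X$ on a fixed finite set $\cT_0\ni0$. In the bridge
case it consists of the two endpoints, and $\cT_0=\{0,T\}$. Let $\cS_0$ be the input with all its
consecutive pairs completed independently. Then
\begin{equation}\label{eq:input}
 \E[\K_{\cS_0}]\ \text{is the target law.}
\end{equation}
For the bridge this is \eqref{eq:average}, and it is trivial if $r=0$. In the free case $\cS_0$
has the same law as the result of querying $\{(0,x,0)\}$ at the times of $\cT_0$ in increasing
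order, because a completion does not affect later forward steps. So \eqref{eq:input} follows from
Proposition~\ref{prop:query}.

Let $V_1,V_2,\dots$ be independent uniform variables, independent of the path and of all other
draws, and let $\chi_1,\chi_2,\dots$ be measurable rules for choosing a query time. The sampler
runs the recursion
\begin{equation}\label{eq:run}
 u_j=\chi_j(\cS_0,\dots,\cS_{j-1},V_1,\dots,V_j),\qquad \cS_j=\mathsf q_{u_j}(\cS_{j-1}),
\end{equation}
and reports the position and local time $x_j$ that $\cS_j$ records at $u_j$. On a path $X$ with
the target law, the same rules give
\begin{equation}\label{eq:read}
 u'_j=\chi_j\big(\cR(\cT_0),\dots,\cR(\cT_{j-1}),V_1,\dots,V_j\big),\qquad
 \cT_j=\cT_{j-1}\cup\{u'_j\}.
\end{equation}
The theorem of \citet{MF} is the case in which $\chi_j$ depends only on the current skeleton and
on $V_j$. The following combinatorial fact links the two recursions.

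\begin{lemma}\label{lem:read}
Put $\cU_j=\cT_0\cup\{u_1,\dots,u_j\}$. Almost surely, every path that fits $\cS_j$ has the
reading $\cR(\cU_j)=\cS_j$.
\end{lemma}

\begin{proof}
The set $\cU_j$ consists of times of $\cS_j$ and contains the first and the last. Call a point of
$\cS_j$ \emph{extra} if its time is not in $\cU_j$. We claim that every extra point is a zero
with an increasing interval on one side and a neighbor at a positive position on the other. A
zero has this property when a completion creates it. A query in an adjacent constant interval
replaces its positive neighbor by another positive point. A query in an adjacent increasing
interval has $0<a<r_i$, so the first and last of the new intervals are again increasing. This
proves the claim by induction.

Take a path that fits $\cS_j$, and consecutive times $u<u'$ of $\cU_j$. Suppose that
$L_u<L_{u'}$ and $Y_u>0$. The interval of $\cS_j$ that starts at $u$ is then constant, so it ends
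before $u'$, at an extra point. That point is a zero, and the path is positive between $u$ and
it, so it is $(d_u,0,L_u)$. The same argument applies to $g_{u'}$. Hence
$\cR(\cU_j)\subseteq\cS_j$. Conversely, an extra point between $u$ and $u'$ borders an increasing
interval, so $L_u<L_{u'}$. Its positive neighbor is not extra and therefore has the time $u$ or
$u'$. The point is thus $(d_u,0,L_u)$ or $(g_{u'},0,L_{u'})$, and it belongs to the reading.
\end{proof}

\begin{theorem}\label{thm:refine}
In the free case and in the bridge case, for every $n\ge0$ and every bounded measurable function
$F$ of the path,
\begin{gather*}
 (\cS_0,\dots,\cS_n)\law\big(\cR(\cT_0),\dots,\cR(\cT_n)\big),\qquad
 (u_j,x_j)_{j\le n}\law(u'_j,X_{u'_j})_{j\le n},\\
 \E\big[F(X)\bigm|\cR(\cT_0),\dots,\cR(\cT_n),V_1,\dots,V_n\big]=\K_{\cR(\cT_n)}[F].
\end{gather*}
\end{theorem}

\begin{proof}
Run \eqref{eq:run} for $n$ steps, and let $\mathcal H_j$ be generated by $V_1,\dots,V_n$ and
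$\cS_0,\dots,\cS_j$. Then draw a path $\tilde X$ with the conditional law $\K_{\cS_n}$ given
$\mathcal H_n$. The time $u_j$ is $\mathcal H_{j-1}$-measurable, and the query uses fresh
variables. Since Proposition~\ref{prop:query} holds for every skeleton and every time,
$\K_{\cS_j}[F]$ is a martingale in the filtration $(\mathcal H_j)$. Hence
\begin{equation}\label{eq:coupling}
 \E[F(\tilde X)\mid\mathcal H_j]=\K_{\cS_j}[F],\qquad 0\le j\le n .
\end{equation}
By the case $j=0$ and \eqref{eq:input}, the path $\tilde X$ has the target law and is independent
of $V_1,\dots,V_n$. We may therefore take $X=\tilde X$ in \eqref{eq:read}.

By \eqref{eq:coupling}, $\tilde X$ almost surely fits each $\cS_j$, so Lemma~\ref{lem:read} gives
$\cS_j=\cR(\cU_j)$ for all $j\le n$. The two recursions thus feed the same arguments to the same
rules. By induction, $u'_j=u_j$ and $\cR(\cT_j)=\cS_j$ almost surely. This proves the two
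identities in law, and the last identity is \eqref{eq:coupling} with $j=n$.
\end{proof}

\begin{corollary}\label{cor:forward}
Start from $(x,0)$ and repeat Algorithm~\ref{alg:forward}, adding up the gains in local time.
Let the times be finite and strictly increasing, each a measurable function of the earlier
outputs. Then the times and the outputs have the same joint law as when these functions are
applied to a path of law $\bP^x$.
\end{corollary}

\begin{proof}
Take $\cT_0=\{0\}$ in Theorem~\ref{thm:refine}. Every query falls after the last point, and the
$j$th output is the last point of $\cS_j$.
\end{proof}

\appendix

\section{Two classical draws}\label{app:draws}

\subsection{The conditioned passage time}

This sampler goes back to \citet[Prop.~2]{BPR}. Let $\mathrm{IG}(\alpha,\lambda)$ be the inverse
Gaussian law, with density
$\sqrt{\lambda/(2\pi v^3)}\,\exp\{-\lambda(v-\alpha)^2/(2\alpha^2v)\}$ on $v>0$ and distribution
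function $F_{\alpha,\lambda}$. \citet{MSH} sample it from one normal and one uniform variable. If
$u$ has the law $\Pi_{a,c,t}$, then a change of variables shows that $v=u/(t-u)$ has the density
\[
 \frac{ac}{(a+c)\sqrt{2\pi t}}\,\big(v^{-3/2}+v^{-1/2}\big)\exp\Big\{-\frac{(cv-a)^2}{2tv}\Big\}.
\]
The first term is $c/(a+c)$ times the density of $\mathrm{IG}(a/c,a^2/t)$. The second is
$a/(a+c)$ times the density of the reciprocal of an $\mathrm{IG}(c/a,c^2/t)$ variable. One
therefore draws $v$ from this mixture and returns $tv/(1+v)$. For $0<u<t$ the mixture also gives
\[
 \Pi_{a,c,t}\big((0,u]\big)=\frac c{a+c}\,F_{a/c,\,a^2/t}\Big(\frac u{t-u}\Big)
 +\frac a{a+c}\Big(1-F_{c/a,\,c^2/t}\Big(\frac{t-u}u\Big)\Big).
\]

\subsection{One value of a Bessel(3) bridge}

The bridge $\bar\bB^{x,y}_t$ is the norm of a three-dimensional Brownian bridge from $(x,0,0)$ to
a random point of the sphere of radius $y$, chosen with density proportional to the heat kernel
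\citep[Ch.~XI, \S3]{RY}. Put $\kappa=xy/t$. The cosine $\eta$ of the angle between the two
endpoints has a density proportional to $e^{\kappa\eta}$ on $[-1,1]$, and inversion gives
\[
 \eta=1+\kappa^{-1}\log\big(1-U(1-e^{-2\kappa})\big).
\]
If $\kappa=0$ the angle is irrelevant, and we take $\eta=1$. Given the endpoint, the
three-dimensional bridge at the time $u$ is Gaussian. Its covariance is $v=u(t-u)/t$ times the
identity, and the length $b$ of its mean satisfies
\[
 t^2b^2=(t-u)^2x^2+u^2y^2+2u(t-u)\,xy\,\eta .
\]
Rotate the mean onto the first axis. The squares of the other two coordinates add up to a
variable with the law of $2v\xi$. Hence $\big((b+\sqrt v\,N)^2+2v\xi\big)^{1/2}$ has the law of
the Bessel(3) bridge at the time $u$.

\end{document}
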